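\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\FP}{\mathbb{F}\mathrm{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\car}{\operatorname{car}}

\begin{document}

\title{Steenrod operations on simplicial complexes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, how many vertices a simplicial complex needs for a given Steenrod operation of degree at least two to act non-trivially on its cohomology. For every $k \geq 2$ we construct a single complex with $O(k)$ vertices that detects all non-zero operations of degree between $2$ and $k$ at all primes, and this order is optimal for each operation of degree $k$. We also show that $\Sq^2$ and $\Sq^4$ need exactly $9$ and $15$ vertices, and that $\Sq^3$ needs either $12$ or $13$.
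\end{abstract}

\maketitle

\section{Introduction}

Steenrod operations are the stable operations on cohomology with coefficients in $\Z/p$. Every non-zero operation $\theta$ of positive degree acts non-trivially on the cohomology of some finite simplicial complex, and we write $m(\theta)$ for the least number of vertices of such a complex. We are interested in the problem of determining these numbers, which were introduced for the squares in \cite{agarwal2024steenrod}.

The basic examples are triangulated manifolds with the cohomology of a projective plane:
\begin{center}
\medskip
\begin{tabular}{c|cccc}
operation & $\Sq^1$ & $\Sq^2$ & $\Sq^4$ & $\Sq^8$ \\ \hline
dimension & $2$ & $4$ & $8$ & $16$ \\
vertices & $6$ & $9$ & $15$ & $27$
\end{tabular}
\medskip
\end{center}
Their joins detect every $\Sq^k$, but joins of finitely many fixed complexes cannot detect all operations. Indeed, the Milnor primitives are derivations, so they act non-trivially on a join only if they do so on one of its factors. The spaces usually employed to detect them are projective and lens spaces of high dimension, and the number of vertices needed to triangulate $\RP^d$ grows faster than any polynomial in $d$.

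We will show that a linear number of vertices nevertheless suffices. There is a constant $C$, independent of the prime and of the operation, such that
\begin{equation*}
k + 5 \ \leq\ m(\theta) \ \leq\ Ck
\end{equation*}
for every non-zero $\theta$ of degree $k \geq 2$. The proof passes through cubical complexes. For the real and complex projective spaces we will factor the identity, up to homotopy, as
\begin{equation*}
\FP^d \longrightarrow Q \longrightarrow \FP^d
\end{equation*}
where $Q$ is a subcomplex of a cube of dimension $O(d)$. Although $Q$ can have exponentially many vertices, one of its iterated suspensions has a simplicial model with only $O(d)$. At odd primes we will replace lens spaces by a complex assembled from $2p$ copies of a cubical model of the tensor product of line bundles, which keeps $C$ independent of $p$.

We will also study exact values for the squares. Combining Alexander duality with vanishing results for cup squares, we will prove
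\begin{equation*}
m(\Sq^2) = 9, \qquad m(\Sq^3) \in \{12, 13\}, \qquad m(\Sq^4) = 15.
\end{equation*}
We do not obtain the exact value of $m(\Sq^k)$ for $k = 3$ or $k \geq 5$, and we make no attempt to optimize $C$.

\section{Steenrod operations and vertex numbers}

This section fixes notation, recalls the facts about the Steenrod algebra and Alexander duality that we need, and states our first theorem. Cohomology has coefficients in $\Z/p$ unless others are displayed, and operations are always homogeneous.

\subsection{Simplicial and cubical complexes}

A \textbf{simplicial complex} $K$ on a finite set $V$ is a non-empty family of subsets of $V$ that is closed under taking subsets. Its \textbf{vertices} are the $v \in V$ with $\{v\} \in K$, and we allow $V$ to have other elements. For $U \subseteq V$ the \textbf{induced subcomplex} $K_U$ is the complex on $U$ formed by the simplices contained in $U$. We use the same notation for a complex and its geometric realization.

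Let $I = [0,1]$. A \textbf{subcomplex of the cube} $I^D$ is a non-empty union of closed faces. The \textbf{carrier} $\car(q)$ of a point $q \in I^D$ is the smallest closed face containing it. Two carriers are disjoint precisely when some coordinate is $0$ at one of the points and $1$ at the other.

\subsection{The Steenrod algebra} \label{subsection: steenrod algebra}

Let $\A_p$ be the mod $p$ \textbf{Steenrod algebra}, $\beta$ its Bockstein and $\chi$ its antipode. Operations of positive degree vanish on $H^0$. The square $\Sq^k$ vanishes on classes of degree less than $k$ and sends a class $w$ of degree $k$ to $w^2$. We will use the identities
\begin{equation} \label{equation: antipodes}
\chi(\Sq^1) = \Sq^1, \qquad \chi(\Sq^3) = \Sq^2 \Sq^1, \qquad \chi(\Sq^4) = \Sq^4 + \Sq^3 \Sq^1, \qquad \chi(\Sq^5) = \Sq^4 \Sq^1.
\end{equation}

The following description is due to Milnor \cite{milnor1958steenrod}. The dual of $\A_2$ is a polynomial algebra on classes $\xi_i$ of degree $2^i - 1$ for $i \geq 1$. For $p$ odd, the dual of $\A_p$ is the free graded commutative algebra on classes $\xi_i$ of degree $2p^i - 2$ for $i \geq 1$ and $\tau_j$ of degree $2p^j - 1$ for $j \geq 0$. We set $\xi_0 = 1$. The action of an operation is obtained, up to Koszul signs, by pairing it with a natural multiplicative coaction. On a class $y$ of degree one and on the mod $p$ Chern class $x$ of a line bundle, this coaction is
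\begin{equation} \label{equation: coaction}
\begin{aligned}
y &\mapsto \sum_{i \geq 0} y^{2^i} \otimes \xi_i & & & & (p = 2), \\
y &\mapsto y \otimes 1 + \sum_{j \geq 0} (\beta y)^{p^j} \otimes \tau_j, \qquad & x &\mapsto \sum_{i \geq 0} x^{p^i} \otimes \xi_i \qquad & & (p \text{ odd}).
\end{aligned}
\end{equation}
We notice that if $\A_p$ is non-zero in a degree $k \geq 2$, then $k \geq 2p - 2 \geq p$.

\subsection{Alexander duality}

Let $K$ be a simplicial complex on a set $V$ with $n$ elements, and assume $V \notin K$. Its \textbf{Alexander dual} is the complex
\begin{equation*}
K^\vee = \{ S \subseteq V \, : \, V \setminus S \notin K \}
\end{equation*}
on $V$. It is homotopy equivalent to the complement of $K$ in the sphere $\partial \Delta^{n-1}$, so $K$ and $K^\vee$ are Spanier--Whitehead dual \cite{spanier1955duality}. Under the resulting isomorphisms
\begin{equation*}
\widetilde H^i(K) \cong \widetilde H_{n-3-i}(K^\vee)
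\end{equation*}
an operation $\theta$ corresponds, up to sign, to the transpose of $\chi(\theta)$. This is classical and goes back, for the squares, to Thom \cite{thom1952espaces}. We record what it says about degrees.

\begin{lemma} \label{lemma: duality}
Let $\theta$ have degree $k \geq 1$ and be non-zero on $H^a(K)$, where $K$ is a complex on a set with $n$ elements. Then $\chi(\theta)$ is non-zero on $H^b(K^\vee)$, where
\begin{equation*}
n = a + b + k + 3.
\end{equation*}
In particular, $a$ and $b$ are positive and $n \geq a + k + 4 \geq k + 5$.
\end{lemma}

\subsection{Vertex numbers}

\begin{definition}
A space \textbf{detects} an operation $\theta$ if $\theta$ is non-zero on its cohomology. The \textbf{vertex number} $m(\theta)$ of a non-zero operation of positive degree is the least number of vertices of a simplicial complex detecting it.
\end{definition}

Agarwal, Grbi\'c, Intermont, Jovanovi\'c, Lagoda and Whitehouse \cite{agarwal2024steenrod} defined the numbers $m(\Sq^k)$ in their study of Steenrod operations on polyhedral products, where they use that $m(\Sq^1) = 6$. To our knowledge, no other value of $m(\Sq^k)$ had been determined.

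For a general operation, the natural source of upper bounds is (\ref{equation: coaction}) together with small triangulations of projective and lens spaces. At the prime $2$, the triangulations of $\RP^d$ by Adiprasito, Avvakumov and Karasev \cite{adiprasito2022subexponential} give $m(\theta) \leq \exp\big(O(\sqrt{k} \log k)\big)$ in this way. This approach cannot reach a polynomial bound, since Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{frick2026superpolynomial} proved that every triangulation of $\RP^d$ has $\exp\big(\Omega(\sqrt{d})\big)$ vertices.

\begin{theorem} \label{theorem: linear}
There is a constant $C$ with the following property. For every $k \geq 2$ there is a simplicial complex with at most $Ck$ vertices which, for every prime $p \leq k$, detects every non-zero operation in $\A_p$ of degree between $1$ and $k$. Consequently, for every prime $p$ and every non-zero $\theta \in \A_p$ of degree $k \geq 2$,
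\begin{equation*}
k + 5 \ \leq\ m(\theta) \ \leq\ Ck.
\end{equation*}
\end{theorem}

We prove this theorem in Section \ref{section: proof}.

\begin{remark}
Degree one has to be excluded from the last statement. The complexes with a bounded number of vertices have torsion at only finitely many primes, so $m(\beta)$ tends to infinity with $p$.
\end{remark}

\begin{remark}
By the splitting theorem of Bahri, Bendersky, Cohen and Gitler \cite{bahri2010polyhedral}, the moment-angle complex $\mathcal{Z}_K$ is stably a wedge of suspensions of the induced subcomplexes of $K$. Therefore $m(\theta)$ is also the least number of vertices of a complex $K$ such that $\mathcal{Z}_K$ detects $\theta$, and our results apply to that problem as well.
\end{remark}

\section{Steenrod squares and projective planes}

Throughout this section $p = 2$.

\subsection{Cup squares}

Here we bound the number of vertices of a complex with a non-zero cup square. The first lemma is the argument of Arnoux and Marin \cite{arnoux1991kuhnel}, see also \cite{govc2020estimates}. The second improves it for classes in the image of $\Sq^1$.

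\begin{lemma} \label{lemma: cup square}
Let $K$ be a complex on a set $V$ with $n$ elements and let $w \in H^c(K)$, with $c \geq 1$, satisfy $w^2 \neq 0$.
\begin{enumerate}[i)]
\item For every $U \subseteq V$, the class $w$ is non-zero on $K_U$ or on $K_{V \setminus U}$.
\item $n \geq 3c + 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $K \setminus K_{V \setminus U}$ and $K \setminus K_U$ cover $K$ and deformation retract to $K_U$ and $K_{V \setminus U}$. A class vanishing on both has square zero, which proves i). Since $H^{2c}(K) \neq 0$, there is a simplex $\sigma \in K$ with $2c+1$ vertices. The complex $K_\sigma$ is contractible, so $H^c(K_{V \setminus \sigma}) \neq 0$ by i). Hence $V \setminus \sigma$ has at least $c + 2$ elements.
\end{proof}

\begin{lemma} \label{lemma: square of a bockstein}
Let $K$ be a complex on a set $V$ with $n$ elements and let $c \in \{2,3,4\}$. If $y \in H^{c-1}(K)$ satisfies $(\Sq^1 y)^2 \neq 0$, then $n \geq 3c + 6$.
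\end{lemma}

\begin{proof}
We use twice the following case of Lemma \ref{lemma: duality}:
\begin{equation} \label{equation: small bockstein}
\Sq^1 \text{ vanishes on } H^{c-1} \text{ of every complex with at most } c+3 \text{ vertices}.
\end{equation}
Let $w = \Sq^1 y$ and assume $n \leq 3c+5$. Since $w^2 \neq 0$, there is a non-zero mod $2$ cycle $z$ of dimension $2c$. Let $\sigma$ be one of its simplices. For each $u \in \sigma$ the face $\sigma \setminus \{u\}$ lies in another simplex of $z$, which is obtained from that face by adding some $v(u) \in V \setminus \sigma$.

The set $\sigma$ has $2c+1$ elements and $V \setminus \sigma$ has at most $c+4$. It follows that some $v \in V \setminus \sigma$ equals $v(u)$ for at least $c - 2$ choices of $u$. This is clear for $c \leq 3$, and for $c = 4$ it holds because $9 > 8$.

Let $U = \sigma \cup \{v\}$. The set $U \setminus \{u\}$ is a simplex for $u = v$ and for those $c-2$ choices of $u$. None of these $c - 1$ elements is a vertex of the Alexander dual of $K_U$, formed on the set $U$. This dual, if defined, therefore has at most
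\begin{equation*}
(2c+2) - (c-1) = c+3
\end{equation*}
vertices. If $w$ were non-zero on $K_U$, Lemma \ref{lemma: duality} would show that $\Sq^1$ is non-zero on the cohomology of the dual in degree $(2c+2) - (c-1) - 4 = c-1$, contradicting (\ref{equation: small bockstein}). So $w$ vanishes on $K_U$.

The set $V \setminus U$ has at most $c+3$ elements, so $w$ also vanishes on $K_{V \setminus U}$ by (\ref{equation: small bockstein}). This contradicts Lemma \ref{lemma: cup square}.
\end{proof}

\subsection{Manifolds like projective planes} \label{subsection: planes}

Brehm and K\"uhnel \cite{brehm1987combinatorial} proved that a closed combinatorial $2k$-manifold other than a sphere has at least $3k+3$ vertices, with equality possible only for $k \in \{1,2,4,8\}$. All four cases occur. They are realized by the six-vertex $\RP^2$, by K\"uhnel's $\CP^2$ \cite{kuhnel1983vertex}, and by the manifolds of Brehm--K\"uhnel \cite{brehm1992vertex} and Gaifullin \cite{gaifullin2024vertex}. The cohomology of each of these has rank one in degrees $0$, $k$ and $2k$ and vanishes otherwise. We will also use Lutz's triangulation of the Wu manifold $SU(3)/SO(3)$ with $13$ vertices, see \cite{kuhnel1999census}.

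The bound of Brehm and K\"uhnel concerns manifolds, and that of Lemma \ref{lemma: cup square} concerns $\Sq^k$ on classes of degree exactly $k$. Our second theorem removes both restrictions for $k \leq 5$.

\begin{theorem} \label{theorem: squares}
For $1 \leq k \leq 5$ we have $m(\Sq^k) \geq 3k+3$. Moreover,
\begin{equation*}
m(\Sq^2) = 9, \qquad m(\Sq^3) \in \{12, 13\}, \qquad m(\Sq^4) = 15,
\end{equation*}
and for every $k \geq 1$
\begin{equation*}
2k + 4 \ \leq\ m(\Sq^k) \ \leq\ \tfrac{27}{8}\, k + 5.
\end{equation*}
\end{theorem}

\begin{remark}
We do not know if $m(\Sq^k) \geq 3k+3$ for all $k$. In particular, we do not know if $m(\Sq^8) = 27$.
\end{remark}

\subsection{Proof of Theorem \ref{theorem: squares}}

We start with the lower bounds. Let $K$ be a complex on a set with $n$ elements such that $\Sq^k$ is non-zero on $H^a(K)$. Then $a \geq k$, and Lemma \ref{lemma: duality} gives a class $y \in H^b(K^\vee)$ with
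\begin{equation*}
\chi(\Sq^k)\, y \neq 0, \qquad b \geq 1, \qquad n = a + b + k + 3.
\end{equation*}
In particular $n \geq 2k+4$.

Assume now that $k \leq 5$ and $n \leq 3k+2$. Lemma \ref{lemma: cup square} excludes $a = k$, so $a \geq k+1$ and $b \leq k-2$. This is impossible for $k \leq 2$. For $k \in \{3,4,5\}$, the identities (\ref{equation: antipodes}) and the inequality $b \leq k-2$ give
\begin{equation*}
0 \neq \chi(\Sq^k)\, y = \Sq^{k-1} \Sq^1 y.
\end{equation*}
The class $\Sq^1 y$ has degree at most $k-1$, so its degree is exactly $k-1$ and its square is non-zero. Lemma \ref{lemma: square of a bockstein}, applied to $K^\vee$ with $c = k-1$, gives $n \geq 3k+3$, a contradiction.

We turn to the upper bounds. By Poincar\'e duality, the four manifolds with $3k+3$ vertices in subsection \ref{subsection: planes} have a class of degree $k$ with non-zero square. Hence $m(\Sq^k) \leq 3k+3$ for $k \in \{1,2,4,8\}$. The Stiefel--Whitney classes of the Wu manifold satisfy
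\begin{equation*}
\Sq^2 \Sq^1 w_2 = \Sq^2 w_3 = w_2 w_3 \neq 0.
\end{equation*}
By Lemma \ref{lemma: duality}, the Alexander dual of its $13$-vertex triangulation detects $\chi(\Sq^2\Sq^1) = \Sq^3$.

Finally, the join of two complexes is homotopy equivalent to the suspension of their smash product, so the Cartan formula implies
\begin{equation*}
m(\Sq^{k+l}) \leq m(\Sq^k) + m(\Sq^l).
\end{equation*}
For $k = 1, \dots, 8$ we obtain the upper bounds $6$, $9$, $13$, $15$, $21$, $24$, $28$, $27$. Each is at most $\frac{27}{8}k + 5$, and increasing $k$ by $8$ costs at most $27$ vertices. This completes the proof.

\section{Proof of Theorem \ref{theorem: linear}} \label{section: proof}

The proof is divided into five lemmas. The first reduces the problem to subcomplexes of cubes, using a passage from products to joins like the one in the complexes $\mathrm{Hom}_+$ of Babson and Kozlov \cite{babson2007proof}.

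\begin{lemma} \label{lemma: cubes}
For every subcomplex $P$ of $I^D$ with $D \geq 1$ there is a simplicial complex with at most $2D$ vertices that is homotopy equivalent to $\Sigma^{D-1} P$.
\end{lemma}

\begin{proof}
For $S \subseteq \{1, \dots, D\} \times \{0,1\}$ let $S_j = \{ e : (j,e) \in S\}$. Let $K(P)$ consist of those $S$ such that either some $S_j$ is empty or the face $\prod_j \operatorname{conv}(S_j)$ is contained in $P$. This is a simplicial complex.

Given a point of $K(P)$ with barycentric coordinates $\lambda_{j,e}$, let $s_j = \lambda_{j,0} + \lambda_{j,1}$. The open set where all $s_j$ are positive is homeomorphic to $P \times \operatorname{int} \Delta^{D-1}$ via
\begin{equation*}
\lambda \mapsto \big( (\lambda_{j,1}/s_j)_j,\ (s_j)_j \big).
\end{equation*}
Choose a vertex $e = (e_1, \dots, e_D)$ of $P$. Moving each weight $s_j$ linearly to $(j, e_j)$ deformation retracts the subcomplex $K(\{e\})$ to a simplex. The complement of this subcomplex is $(P \setminus \{e\}) \times \operatorname{int} \Delta^{D-1}$, so
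\begin{equation*}
K(P) \simeq K(P) \big/ K(\{e\}) \cong P \wedge S^{D-1}. \qedhere
\end{equation*}
\end{proof}

Let $\F$ be $\R$ or $\C$. We represent points of $\FP^N$ by unit vectors and use the metric given by the operator norm
\begin{equation*}
\dist(u,v) = \| uu^* - vv^* \|,
\end{equation*}
which is the sine of the angle between the two lines. It has three elementary properties. The lines spanned by non-zero vectors $a$ and $b$ are at distance at most $|a-b|/|a|$. Given a unit vector $u$ and a line at distance $s$ from it, the line contains a unit vector $v$ with $|u - v| \leq 2s$. Two maps to $\FP^N$ that are everywhere at distance less than $1$ are homotopic along shortest geodesics.

The next two lemmas use standard arguments from compressed sensing. The first half of the proof of Lemma \ref{lemma: projective} is a projective version of the random tessellations of Plan and Vershynin \cite{plan2014dimension}, and Lemma \ref{lemma: bilinear} is a rank one case of the restricted isometry property, compare \cite{candes2011tight}. We rely on the following facts from \cite{vershynin2018high}. For $0 < \gamma \leq 1$ the unit sphere of $\R^l$ has a $\gamma$-net with at most $(3/\gamma)^l$ points. A binomial variable with mean $M$ is less than $M/2$ with probability at most $e^{-M/8}$. A real $l \times l'$ standard Gaussian matrix has expected norm at most $\sqrt{l} + \sqrt{l'}$. The length of a standard Gaussian vector in $\R^l$ differs from $\sqrt{l}$ by more than $\sqrt{l}/10$ with probability at most $2e^{-c_0 l}$, for an absolute constant $c_0 > 0$. A complex Gaussian variable will have independent standard real and imaginary parts.

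\begin{lemma} \label{lemma: projective}
For every $\delta \in (0,1)$ there is a constant $C_\delta$ with the following property. For every $N \geq 1$ there are an integer $D \leq C_\delta N$, a subcomplex $Q$ of $I^D$, and continuous maps
\begin{equation*}
\FP^N \xrightarrow{\ \Phi\ } Q \xrightarrow{\ \rho\ } \FP^N
\end{equation*}
such that $\dist(\rho(q), u) < \delta$ whenever $q \in \car \Phi(u)$. In particular, $\rho \Phi$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Let $g_1, \dots, g_D$ be independent Gaussian vectors in $\F^{N+1}$ and define $\Phi : \FP^N \to I^D$ by
\begin{equation*}
\Phi(u)_j = \min \Big\{ 1,\ \max \big\{ 0,\ |\langle g_j, u \rangle| - 2 \big\} \Big\}.
\end{equation*}
We claim that, if $D$ is a large enough multiple of $N$, then with positive probability
\begin{equation} \label{equation: separation}
\dist(u,v) \geq \delta/2 \quad \Longrightarrow \quad \car \Phi(u) \cap \car \Phi(v) = \emptyset.
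\end{equation}

Say that an index $j$ is good for a pair of unit vectors $(u',v')$ if $|\langle g_j, u' \rangle| \leq 1$ and $|\langle g_j, v' \rangle| \geq 4$. If $\dist(u',v') \geq \delta/4$, we can write $v' = s u' + t w$ with $w$ a unit vector orthogonal to $u'$ and $|t| \geq \delta/4$. The independent events
\begin{equation*}
|\langle g_j, u' \rangle| \leq 1 \qquad \text{and} \qquad |\langle g_j, w \rangle| \geq 20/\delta
\end{equation*}
together imply that $j$ is good. So $j$ is good with probability at least some $\varepsilon > 0$ depending only on $\delta$.

Let $\gamma = \min\{\delta/8,\ \sqrt{\varepsilon}/21\}$ and fix a $\gamma$-net of the unit sphere with at most $(3/\gamma)^{2N+2}$ points. Take $D = C_\delta N$, where the integer $C_\delta \geq 2$ is so large that
\begin{equation*}
(3/\gamma)^{4N+4}\, e^{-\varepsilon D/8} < 1/2
\end{equation*}
for all $N \geq 1$. With probability greater than $1/2$, every pair of points of the net with $\dist(u',v') \geq \delta/4$ has at least $\varepsilon D/2$ good indices. The matrix with rows $g_j$ has expected norm at most $4\sqrt{D}$, so with probability at least $3/5$ we have
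\begin{equation} \label{equation: norm}
\sum_j |\langle g_j, w \rangle|^2 \leq 100\, D\, |w|^2 \qquad \text{for all } w \in \F^{N+1}.
\end{equation}
Fix vectors $g_j$ with both properties.

Given $u$ and $v$ with $\dist(u,v) \geq \delta/2$, choose $u'$ and $v'$ in the net with $|u - u'| \leq \gamma$ and $|v - v'| \leq \gamma$. Then $\dist(u',v') \geq \delta/4$. By (\ref{equation: norm}), the number of indices for which $|\langle g_j, u-u' \rangle|$ or $|\langle g_j, v-v' \rangle|$ exceeds $1$ is at most $200 D \gamma^2 < \varepsilon D/2$. Some good index $j$ is not among them, and for it $\Phi(u)_j = 0$ and $\Phi(v)_j = 1$. This proves (\ref{equation: separation}).

Let $Q$ be the union of the faces $\car \Phi(u)$. For each vertex $e$ of $Q$ choose $u_e$ with $e \in \car \Phi(u_e)$. Extend the assignment $e \mapsto u_e u_e^*$ multi-affinely over every face to a continuous map $A$ from $Q$ to the self-adjoint matrices.

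Let $q \in \car \Phi(u)$. Every vertex $e$ of this face has $\dist(u_e, u) < \delta/2$ by (\ref{equation: separation}), and $A(q)$ is a convex combination of the corresponding matrices. Therefore
\begin{equation*}
\| A(q) - uu^* \| < \delta/2 < 1/2.
\end{equation*}
It follows that $A(q)$ has exactly one eigenvalue $\lambda > 1/2$, counted with multiplicity. Its eigenline $\rho(q)$ depends continuously on $q$. If $w$ is a unit vector in this line, then
\begin{equation*}
\lambda\, (1 - uu^*)\, w = (1 - uu^*) \big( A(q) - uu^* \big) w,
\end{equation*}
so $\dist(\rho(q), u) = |(1 - uu^*)\, w| < \delta$.
\end{proof}

\begin{lemma} \label{lemma: bilinear}
There is a constant $C'$ such that for every $d \geq 1$ there are an integer $N$ with $d < N \leq C' d$ and a complex bilinear map $B : \C^{d+1} \times \C^{d+1} \to \C^{N+1}$ satisfying
\begin{equation*}
\tfrac{1}{2}\, |u| |v| \ \leq\ |B(u,v)| \ \leq\ 2\, |u| |v|.
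\end{equation*}
\end{lemma}

\begin{proof}
Let $G$ be a complex Gaussian matrix of size $(N+1) \times (d+1)^2$ and put
\begin{equation*}
B(u,v) = G(u \otimes v) \big/ \sqrt{2N+2}.
\end{equation*}
For fixed unit vectors, $|B(u,v)|$ lies outside $[\frac{9}{10}, \frac{11}{10}]$ with probability at most $2e^{-c_0 N}$. Fix a $\frac{1}{20}$-net of the unit sphere with at most $60^{2d+2}$ points. If $N$ is a large enough multiple of $d$, we can choose $G$ so that $|B(u,v)|$ lies in this interval for all $u$ and $v$ in the net.

Let $M$ be the maximum of $|B|$ on pairs of unit vectors. Replacing both vectors by nearest points of the net changes $B$ by at most $M/10$. Thus $M \leq \frac{11}{10} + \frac{M}{10}$, that is, $M \leq \frac{11}{9}$, and the minimum is at least $\frac{9}{10} - \frac{11}{90} > \frac{1}{2}$.
\end{proof}

For $p$ odd and $d \geq 1$, let $L_d$ be the lens space obtained as the quotient of $S^{2d+1} \subset \C^{d+1}$ by the $p$-th roots of unity. Let $x \in H^2(L_d; \Z) \cong \Z/p$ be the generator pulled back from the Chern class of the tautological bundle on $\CP^d$, and let $y \in H^1(L_d)$ be the class such that $\beta y$ is the reduction of $x$. Recall that $(\beta y)^d \neq 0$. Let $t$ generate $H^1(S^1; \Z)$. We do not distinguish integral classes from their reductions in the notation.

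\begin{lemma} \label{lemma: lens}
There is a constant $C''$ such that for every odd prime $p$ and every $d \geq 1$ there are a subcomplex $P$ of a cube of dimension at most $C''d + p$ and a map $F : S^1 \times L_d \to P$ with $ty \in F^* H^2(P)$.
\end{lemma}

\begin{proof}
Take $N$ and $B$ from Lemma \ref{lemma: bilinear}, and regard $\CP^d$ as a linear subspace of $\CP^N$. The map $B$ induces
\begin{equation*}
\mu : \CP^d \times \CP^d \to \CP^N.
\end{equation*}
Apply Lemma \ref{lemma: projective} to $\CP^N$ with $\delta = 1/20$ to obtain $Q \subseteq I^D$, $\Phi$ and $\rho$. Let $a$ be an integral cellular cocycle on $Q$ representing the pullback along $\rho$ of the Chern class of the tautological bundle. We write the points of $(I^D)^3$ as $(q_0, q_1, q_2)$. On any subcomplex where $q_i \in Q$, we denote by $a_i$ the pullback of $a$ along the projection to $q_i$.

\medskip \noindent \textit{A model of the tensor product.}
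Consider the subcomplex
\begin{equation*}
R = \bigcup_{u,v \, \in \, \CP^d} \car \Phi(u) \times \car \Phi\big(\mu(u,v)\big) \times \car \Phi(v) \ \subseteq\ Q^3.
\end{equation*}
We claim that
\begin{equation} \label{equation: additivity}
[a_1] = [a_0] + [a_2] \quad \text{in } H^2(R; \Z).
\end{equation}
Extend $B$ to $\C^{N+1} \times \C^{N+1}$ by composing with the orthogonal projections, which preserves its upper bound. Let $(q_0,q_1,q_2)$ lie in the term of the union indexed by $u$ and $v$. The lines $\rho(q_0)$ and $\rho(q_2)$ contain unit vectors $u'$ and $v'$ with $|u - u'| \leq 2\delta$ and $|v - v'| \leq 2\delta$. Then
\begin{equation*}
|B(u',v') - B(u,v)| \leq 8\delta < \tfrac{1}{2} \leq |B(u,v)|.
\end{equation*}
So $B(u',v')$ is non-zero and spans a line at distance at most $16\delta$ from $\mu(u,v)$, hence at most $17\delta < 1$ from $\rho(q_1)$. This line depends only on $(q_0,q_2)$. It defines a map $R \to \CP^N$ homotopic to $\rho(q_1)$, and $B$ identifies the corresponding line bundle with the tensor product of those defined by $\rho(q_0)$ and $\rho(q_2)$. This proves (\ref{equation: additivity}).

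\medskip \noindent \textit{The complex $P$.}
For an integer $j$ let $\langle j \rangle \in \{0,1\}$ be its parity, and set
\begin{equation*}
P_j = \big\{ (q_0,q_1,q_2) \in (I^D)^3 \, : \, q_{\langle j \rangle} \in Q,\ q_2 \in Q \big\}.
\end{equation*}
Let $R_j$ be $R$ if $j$ is even, and the image of $R$ under the exchange of $q_0$ and $q_1$ if $j$ is odd. Then $R_j \subseteq P_j \cap P_{j+1}$, and (\ref{equation: additivity}) provides integral cellular $1$-cochains $b_j$ on $R_j$ with
\begin{equation*}
\mathrm{d} b_j = a_{\langle j+1 \rangle} - a_{\langle j \rangle} - a_2.
\end{equation*}
The $1$-skeleton of $I^p$ contains a cycle $Z$ of length $2p$, obtained by raising the coordinates one at a time from $0$ to $1$ and then lowering them in the same order. Let $c_1, \dots, c_{2p}$ be its vertices and put $c_{2p+1} = c_1$. Define
\begin{equation*}
P = \bigcup_{j=1}^{2p} \Big( P_j \times \{c_j\} \ \cup\ R_j \times [c_j, c_{j+1}] \Big) \ \subseteq\ I^{3D + p}.
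\end{equation*}
The cocycle $a_2$ is defined on all of $P$. We identify $Z$ with $S^1$ and also write $t$ for the pullback of the generator along $P \to Z$.

\medskip \noindent \textit{A class with prescribed Bockstein.}
Put $\alpha_j = a_{\langle j \rangle} - j a_2$, a cocycle on $P_j$. For $1 \leq j \leq 2p$, the cochains $\alpha_j$ on $P_j \times \{c_j\}$ and $b_j$ on the cells of $R_j \times (c_j, c_{j+1})$ define an integral cellular $2$-cochain $\alpha$ on $P$, where the interval is placed first when orienting a product cell. Its coboundary vanishes over the vertices of $Z$. Over the $j$-th edge with $j < 2p$ it is given by
\begin{equation*}
\alpha_{j+1} - \alpha_j - \mathrm{d} b_j = 0,
\end{equation*}
and over the last edge by
\begin{equation*}
\alpha_1 - \alpha_{2p} - \mathrm{d} b_{2p} = (a_1 - a_2) - (a_0 - 2p\, a_2) - (a_1 - a_0 - a_2) = 2p\, a_2.
\end{equation*}
Therefore $\alpha$ is a cocycle mod $p$ and
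\begin{equation} \label{equation: bockstein}
\beta [\alpha] = \pm\, 2\, t\, [a_2].
\end{equation}

\medskip \noindent \textit{The map $F$.}
For $1 \leq j \leq 2p$ define $h_j : L_d \to \CP^d$ by $h_j(z) = [z_0^j : \dots : z_d^j]$. Let $E_j : L_d \to R_j$ be the map with coordinates
\begin{equation*}
q_{\langle j \rangle} = \Phi h_j, \qquad q_{\langle j+1 \rangle} = \Phi\, \mu(h_j, h_1), \qquad q_2 = \Phi h_1,
\end{equation*}
and put $h_{2p+1} = h_1$ and $E_{2p+1} = E_1$. Since $px = 0$, for every $j \leq 2p$ both $\mu(h_j,h_1)$ and $h_{j+1}$ pull the Chern class of the tautological bundle back to $(j+1)x$. As $\dim L_d \leq 2N$, they are homotopic as maps to $\CP^N$. In $P_{j+1}$ the coordinate $q_{\langle j \rangle}$ ranges over a whole cube. Hence $E_j$ and $E_{j+1}$ are homotopic in $P_{j+1}$ by a homotopy that leaves $q_2$ unchanged.

We now go once around $Z$, using $E_j$ along the $j$-th edge and pausing at $c_{j+1}$ to perform this homotopy. The result is a map $F : S^1 \times L_d \to P$ with $F^* t = t$ and, since $\rho\Phi$ is homotopic to the identity, $F^*[a_2] = x$.

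The classes $ty$ and $x$ form a basis of $H^2(S^1 \times L_d)$, so $F^*[\alpha] = \lambda\, ty + \nu x$ for some $\lambda, \nu \in \Z/p$. By (\ref{equation: bockstein}) the Bockstein of this class is $\pm 2tx \neq 0$, whereas $\beta x = 0$. Thus $\lambda \neq 0$ and
\begin{equation*}
ty = \lambda^{-1} F^* \big( [\alpha] - \nu [a_2] \big). \qedhere
\end{equation*}
\end{proof}

\begin{lemma} \label{lemma: monomials}
There is an integer $C'''$ with the following property. Let $p \leq k$ be a prime and let $\omega$ be a monomial of degree between $1$ and $k$ in the dual of $\A_p$. Then there is a subcomplex $P_\omega$ of $I^{C'''k}$ detecting every operation $\theta$ with $\langle \theta, \omega \rangle \neq 0$.
\end{lemma}

\begin{proof}
Let $p = 2$ and write $\omega = \xi_{i_1} \cdots \xi_{i_r}$ with all $i_l \geq 1$. Consider
\begin{equation*}
X = \RP^{2^{i_1}} \times \dots \times \RP^{2^{i_r}}
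\end{equation*}
and the product $\zeta = y_1 \cdots y_r$ of its generators of degree one. By (\ref{equation: coaction}), the coefficient of $\prod_l y_l^{2^{i_l}}$ in $\theta(\zeta)$ is $\langle \theta, \omega \rangle$, so $\theta(\zeta) \neq 0$. Let $P_\omega$ be the product of the complexes that Lemma \ref{lemma: projective}, with $\delta = 1/2$, associates to the factors. The class $\zeta$ is pulled back from $P_\omega$, which therefore detects $\theta$. Since $\sum_l 2^{i_l} \leq 2k$, this complex lies in a cube of dimension at most $2C_{1/2}\,k$.

Let $p$ be odd and write $\omega = \tau_{j_1} \cdots \tau_{j_s}\, \xi_{i_1} \cdots \xi_{i_r}$ with distinct $j_l \geq 0$ and all $i_l \geq 1$. Consider
\begin{equation*}
X = \prod_{l=1}^s \big( S^1 \times L_{p^{j_l}} \big) \times \prod_{l=1}^r \CP^{p^{i_l}}, \qquad \zeta = (t_1 y_1) \cdots (t_s y_s)\, x_1 \cdots x_r,
\end{equation*}
where $x_l$ generates $H^2$ of the $l$-th projective space. The coaction on each $t_l$ is trivial. By (\ref{equation: coaction}), the coefficient in $\theta(\zeta)$ of the basis element
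\begin{equation*}
\prod_{l=1}^s t_l\, (\beta y_l)^{p^{j_l}} \ \prod_{l=1}^r x_l^{p^{i_l}}
\end{equation*}
is $\pm \langle \theta, \omega \rangle$. Let $P_\omega$ be the product of the complexes associated to the factors by Lemmas \ref{lemma: lens} and \ref{lemma: projective}. Again $\zeta$ is pulled back from $P_\omega$, so $P_\omega$ detects $\theta$. We have
\begin{equation*}
\sum_l p^{j_l} + \sum_l p^{i_l} \leq \deg \omega \leq k,
\end{equation*}
and, since at most one $j_l$ is zero, $sp \leq p + k \leq 2k$. Hence $P_\omega$ lies in a cube of dimension at most $(C'' + C_{1/2} + 2)\,k$.

In both cases we finish by regarding the cube as a face of $I^{C'''k}$.
\end{proof}

We can now conclude. The generators of the dual of $\A_p$ have distinct degrees, so a monomial of degree $l$ is determined by a partition of $l$, and there are at most $2^{l-1}$ of these. There are thus at most $k\, 2^k \leq 2^{2k}$ pairs $(p, \omega)$ as in Lemma \ref{lemma: monomials}. Assign to them distinct vertices $e_{p,\omega}$ of $I^{2k}$ and form the disjoint union
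\begin{equation*}
\bigcup_{p,\, \omega} P_\omega \times \{e_{p,\omega}\} \ \subseteq\ I^{(C'''+2)k}.
\end{equation*}
Every non-zero operation pairs non-trivially with some monomial of the same degree, so this complex detects all the operations in Theorem \ref{theorem: linear}. Steenrod operations commute with suspension up to sign, and Lemma \ref{lemma: cubes} gives a simplicial complex with the same property and at most $2(C'''+2)k$ vertices.

If $\theta \in \A_p$ is non-zero of degree $k \geq 2$, then $p \leq k$ by subsection \ref{subsection: steenrod algebra}. Hence $m(\theta) \leq Ck$ with $C = 2(C'''+2)$, and Lemma \ref{lemma: duality} gives $m(\theta) \geq k+5$. \qed

\end{document}
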